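\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\dec}{\operatorname{dec}}

\title{On Testability of First-Order Properties in Bounded-Degree Graphs:\\ A Proof without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

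\maketitle

\begin{abstract}
Adler, K\"ohler and Peng (SODA 2021) proved that, in the bounded-degree model, every first-order property with quantifier prefix $\exists^*\forall^*$ is testable with constant query complexity, and that some property with prefix $\forall^*\exists^*$ is not. Their lower bound rests on a first-order axiomatisation of expanders built with the zig-zag product. We give short, self-contained proofs of both statements, for relational structures and for simple graphs.

Our non-testable property is given by four axioms over six binary relations. Its hard instances are stacks of copies of a graph of large girth, with one bit on each edge. The proof uses no expansion, and it gives a lower bound of $\Omega(\log n)$ queries, already for graphs of maximum degree $3$. Our tester for $\exists^*\forall^*$ properties has one-sided error.
\end{abstract}

\section{Introduction}

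A property tester inspects a small part of its input and has to tell inputs that have a property from inputs that are far from having it. For graphs, this was first studied by Goldreich, Goldwasser and Ron~\cite{GGR98} in the \emph{dense graph model}. In the \emph{bounded-degree model} of Goldreich and Ron~\cite{GR02}, the input has $n$ vertices and maximum degree at most a constant $d$, the tester asks for neighbours of vertices, and a graph is $\eps$-far from a property if more than $\eps dn$ edges must be changed to obtain the property. A property is \emph{testable} if, for each $\eps>0$, a number of queries independent of $n$ suffices. Adler and Harwath~\cite{AH18} extended the model to relational structures, and asked whether every property definable in first-order logic (FO) is testable in it.

Adler, K\"ohler and Peng~\cite{AKP21} answered this question and located the boundary in terms of quantifier prefixes. Write $\Sigma_2$ for the prefix class $\exists^*\forall^*$ and $\Pi_2$ for $\forall^*\exists^*$. We give a new proof of their main theorem.

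\medskip
\textit{In the bounded-degree model, all properties in $\Sigma_2$ are testable (Theorem~\ref{thm:sigma2}), while $\Pi_2$ contains a property that is not testable. Both statements hold for relational structures and for simple graphs (Theorems~\ref{thm:pi2} and~\ref{thm:graphs} give the two lower bounds).}
\medskip

The lower bound is the harder half. The proof in~\cite{AKP21} axiomatises a tree whose levels carry the iterated zig-zag products of Reingold, Vadhan and Wigderson~\cite{RVW02}. It shows by a spectral argument that all finite models are connected, and then that they are expanders. Non-testability follows from a theorem of Alon on approximating neighbourhood distributions by small graphs~\cite[Proposition~19.10]{Lov12} and a characterisation of testability by such distributions~\cite{AH18}. Membership in $\Pi_2$ comes from Hanf's theorem, and the passage to simple graphs needs a second expansion argument. The journal version~\cite{AKP24} and Goldreich's survey~\cite{Gol24a} also build on the zig-zag construction.

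The proof below needs none of these tools, and it invokes no outside theorem. It also gives somewhat more than the statement above. The lower bound is $\Omega(\log n)$ for infinitely many $n$, and on graphs it holds for every degree bound $d\geq3$, matching the degree bound of~\cite{AKP24}. The testers for $\Sigma_2$ have one-sided error.

\paragraph{Our techniques}
Label each edge of a graph with a bit, and call the labelling \emph{balanced} if there is a function $f$ from the vertices to $\Ftwo$ such that each edge $vw$ has label $f(v)+f(w)$. Every labelling of a forest is balanced. Hence, in a graph of large girth, a few labels say nothing about balance. We want a first-order sentence that enforces balance without handing the tester a certificate for it.

To this end we stack copies of the graph. The bottom layer has only zero labels. Each further layer differs from the one below by a balanced labelling, whose vertex function is written on the arcs between the two layers. These rules are local, and they force all layers to be balanced. Now break the rules at one randomly chosen height, by adding a labelling that is far from balanced to all layers from that height upwards. The result is far from balanced. A tester is unlikely to look at the arcs where the break occurs, and if it does not, large girth hides the change completely.

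One obstacle remains: the layers might close up into a cycle, and then there is no bottom layer. We exclude this with a second function, which sends layer $t$ to layer $\lceil t/2\rceil$. Its axioms turn any cycle of layers into a shorter one, so a finite model has no such cycle.

For $\Sigma_2$, the tester samples a few neighbourhoods and accepts if what it sees occurs in some model. If this happens for a typical sample, we turn the input into a model by removing its rare local patterns and planting a witness for the existential quantifiers.

\paragraph{Other related work}
Several of these ingredients have been used before. The halving argument (Lemma~\ref{lem:acyclic}) is due to Dawar and Kopczy\'nski~\cite[Theorem~3.1]{DK17}, who axiomatised successor and doubling in their work on spectra; we adapt it to functions that need not be injective. Hiding a bipartition in parity labels goes back to the lower bound for bipartiteness in~\cite{GR02}, and the notion of balance to Harary~\cite{Har53}. The greedy construction of graphs of large girth is in the style of Erd\H{o}s and Sachs~\cite{ES63}. From~\cite{AKP21} we take three ideas: planting the existential witness, encoding the colour of an arc by a position on a path, and the observation in Lemma~\ref{lem:local}. What is new here is the stack of labellings with a break at a random height, which replaces the expanders.

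In the dense model, the same boundary between $\Sigma_2$ and $\Pi_2$ was found by Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS00}. Adler, K\"ohler and Peng~\cite{AKP21b,AKP24} showed that a non-testable property can even be defined by forbidding local configurations, which answered a question of Goldreich and Ron~\cite{GR11}, and Goldreich~\cite{Gol24b} derived an explicit lower bound for that property. Our graph property is also of this kind. Positive results for graphs with components of bounded size were recently obtained by Adler and Stimpson~\cite{AS26}.

\paragraph{Further discussions and open problems}
The paper~\cite{AKP21} also contains results other than its main theorem, namely an FO-definable class of expanders and testers for certain neighbourhood properties. We do not reprove these. Its question whether all FO properties can be tested with a sublinear number of queries is not settled by our bound.

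\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the model and proves two elementary lemmas. Section~\ref{sec:formula} defines our sentence and shows that its models are balanced. Section~\ref{sec:lower} proves the lower bound, first for structures and then for simple graphs. Section~\ref{sec:sigma2}, which is independent of Sections~\ref{sec:formula} and~\ref{sec:lower}, treats $\Sigma_2$. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The bounded-degree relational structure model}

Signatures are finite and relational, and structures are finite. The universe of $\cA$ is denoted by $A$. The \emph{degree} of an element is the number of tuples containing it, summed over all relations, and $C_d$ is the class of structures of the given signature in which all degrees are at most $d$. Distance between elements and connectedness refer to the \emph{Gaifman graph}, in which two distinct elements are adjacent if they occur in a common tuple. The \emph{$r$-ball} around an element is the substructure induced by the elements at distance at most $r$ from it, with the centre marked. We write $\sqcup$ for disjoint union.

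A \emph{property} is a subclass of $C_d$ closed under isomorphism. A structure $\cA\in C_d$ with $n$ elements is \emph{$\eps$-far} from a property $\cP$ if no member of $\cP$ can be obtained from it by inserting and deleting at most $\eps dn$ tuples. An algorithm is given $n$ and accesses $\cA$, with universe $\{1,\dots,n\}$, by \emph{queries}. A query names an element $a$, a relation $R$ and an index $i\le d$. The answer is the $i$-th tuple of $R$ containing $a$, or $\bot$ if there is none.

\begin{definition}
Let $\eps\in(0,1]$. An \emph{$\eps$-tester} for $\cP$ is a randomised algorithm that accepts every input in $\cP$ with probability at least $2/3$, and rejects every input that is $\eps$-far from $\cP$ with probability at least $2/3$. It has \emph{one-sided error} if it always accepts inputs in $\cP$. The property is \emph{testable} if for every $\eps$ it has an $\eps$-tester whose number of queries is bounded independently of $n$.
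\end{definition}

Our lower bounds allow a different algorithm for each $n$, while our upper bound uses one algorithm for all $n$. For simple graphs the definitions are the same, except that $C_d$ is the class of graphs of maximum degree at most $d$, modifications are counted in edges, and a query returns the $i$-th neighbour of a vertex.

\subsection{Quantifier alternations of first-order formulas}

A sentence $\phi$ defines the property $\cP_\phi:=\{\cA\in C_d\mid\cA\models\phi\}$. A property \emph{is in} $\Sigma_2$ (respectively $\Pi_2$) if it equals $\cP_\phi$ for a sentence $\phi$ of the form $\exists\bar x\,\forall\bar y\,\chi$ (respectively $\forall\bar x\,\exists\bar y\,\chi$) with $\chi$ quantifier-free. Both classes are closed under finite conjunctions.

\begin{lemma}\label{lem:local}
Let $r,d\in\mathbb N$. A property of graphs in $C_d$ that is defined by forbidding some isomorphism types of $r$-balls is in $\Pi_2$.
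\end{lemma}
\begin{proof}
There are only finitely many types, so it suffices to forbid one. That $x$ has this type is expressed by a formula $\exists\bar y\,\forall z\,\chi$, which says that $x,\bar y$ induce a copy of the ball with centre $x$, and that $z$ belongs to the copy whenever it is adjacent to a vertex of the copy at distance less than $r$ from the centre. The type is forbidden by $\forall x\,\forall\bar y\,\exists z\,\neg\chi$.
\end{proof}

\subsection{Girth and unbalanced labellings}

\begin{lemma}\label{lem:girth}
Let $q\ge2$ and $m:=6\cdot12^q$. There are a simple graph $H=(V,F)$ with $m$ vertices, maximum degree at most $12$ and no cycle of length at most $q$, and a labelling $\eta\colon F\to\Ftwo$, such that for every $g\colon V\to\Ftwo$ more than $m$ edges $vw$ satisfy $\eta(vw)\neq g(v)+g(w)$.
\end{lemma}
\begin{proof}
Let $H$ be edge-maximal subject to the conditions on degrees and cycles. Any two vertices of degree less than $12$ are at distance less than $q$, as otherwise we could join them. So there are at most $1+12+\dots+12^{q-1}\le m/6$ such vertices, and $|F|\ge\frac12\cdot12\cdot\frac{5m}{6}=5m$.

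Choose $\eta$ uniformly at random. For fixed $g$, let $X$ count the edges with $\eta(vw)\ne g(v)+g(w)$. By Markov's inequality, $\Pr[X\le m]\le2^m\,\mathbb E[2^{-X}]=2^m(3/4)^{|F|}$. Summing over the $2^m$ functions $g$ gives at most $4^m(3/4)^{5m}=(243/256)^m<1$.
\end{proof}

\section{A class of balanced structures definable in FO}\label{sec:formula}

Let $\sigma:=\{S_0,S_1,P_0,P_1,E_0,E_1\}$, where all symbols are binary. For $R\in\{S,P,E\}$ and $b\in\Ftwo$, we call a tuple $(x,y)\in R_b$ an \emph{$R$-arc} from $x$ to $y$ with \emph{label} $b$. Labels are added in $\Ftwo$.

The first axiom, $\phi_{\mathrm{function}}$, says that every element $x$ has exactly one outgoing $S$-arc and exactly one outgoing $P$-arc. We denote the head and the label of the $S$-arc by $s(x)$ and $c(x)$, and those of the $P$-arc by $p(x)$ and $u(x)$. In the intended models, $s$ goes down one layer, $p$ halves the height, and $u$ is the parity of the height. The other axioms are
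\begin{align*}
\phi_{\mathrm{halve}}&:=\forall x\,\Big(s(x)\ne x\ \to\ u(s(x))\ne u(x)\ \wedge\ s(p(x))\ne p(x)\ \wedge\ p(s(s(x)))=s(p(x))\Big),\\
\phi_{\mathrm{copy}}&:=\forall x\,\forall y\bigwedge_{b\in\Ftwo}\Big(E_b(x,y)\ \to\ E_{b+c(x)+c(y)}\big(s(x),s(y)\big)\Big),\\
\phi_{\mathrm{base}}&:=\forall x\,\forall y\ \neg\Big(E_1(x,y)\ \wedge\ s(x)=x\ \wedge\ s(y)=y\Big).
\end{align*}
Let $\phi_\oplus$ be the conjunction of the four axioms. To write it in the signature $\sigma$, quantify universally over the values of $s$ and $p$ and take a conjunction over the values of $c$ and $u$. For example, $\phi_{\mathrm{copy}}$ becomes
\[
\forall x\,\forall y\,\forall x'\,\forall y'\bigwedge_{b,i,j\in\Ftwo}\big(E_b(x,y)\wedge S_i(x,x')\wedge S_j(y,y')\to E_{b+i+j}(x',y')\big).
\]
Everything is then universal except the statement that each $x$ has outgoing $S$- and $P$-arcs, which has the form $\forall\exists\exists$. Hence $\phi_\oplus$ is in $\Pi_2$.

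The next two lemmas hold for all finite models, of any degree.

\begin{lemma}\label{lem:acyclic}
In a model of $\phi_\oplus$, the function $s$ has no cycle of length at least $2$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $x$ lie on a shortest such cycle. No element of the cycle is fixed by $s$, so the conclusion of $\phi_{\mathrm{halve}}$ holds for all of them. As $u$ alternates along the cycle, its length is even, say $2j$. Applying $p(s(s(y)))=s(p(y))$ a total of $j$ times gives $p(x)=p(s^{2j}(x))=s^j(p(x))$. Since $s(p(x))\ne p(x)$, the element $p(x)$ lies on a cycle of length between $2$ and $j$. This contradicts minimality.
\end{proof}

An $E$-arc from $x$ to $y$ \emph{agrees} with a function $h\colon A\to\Ftwo$ if its label is $h(x)+h(y)$.

\begin{lemma}\label{lem:balanced}
Every model $\cA$ of $\phi_\oplus$ is balanced, that is, there is a function $h\colon A\to\Ftwo$ with which all $E$-arcs agree.
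\end{lemma}
\begin{proof}
Let $n:=|A|$ and $h(x):=\sum_{i=0}^{n-1}c(s^i(x))$. Consider an $E$-arc from $x$ to $y$ with label $b$. Applying $\phi_{\mathrm{copy}}$ a total of $n$ times gives an $E$-arc from $s^n(x)$ to $s^n(y)$ with label $b+h(x)+h(y)$. Both ends lie on cycles of $s$, so they are fixed by $s$ by Lemma~\ref{lem:acyclic}. By $\phi_{\mathrm{base}}$, this label is $0$.
\end{proof}

\section{On the non-testability of a $\Pi_2$-property}\label{sec:lower}

\paragraph{Construction of the hard instances.}
Fix $q\ge2$, take $m$, $H=(V,F)$ and $\eta$ from Lemma~\ref{lem:girth}, and orient the edges of $H$ arbitrarily. Let $k:=4q$. All our instances have the universe $W:=V\times\{0,\dots,2k\}$, of size $N:=m(2k+1)=2^{O(q)}$. We call $V\times\{t\}$ \emph{layer $t$}. The instances also share the following arcs, and differ only in their labels. From $(v,t)$ there is
\begin{itemize}
\item an $S$-arc to $(v,\max\{t-1,0\})$,
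\item a $P$-arc to $(v,\lceil t/2\rceil)$, and
\item an $E$-arc to $(w,t)$ for each edge of $H$ oriented from $v$ to $w$.
\end{itemize}
Each element meets at most $3+3+12=18$ arc ends.

Let $\Phi$ be the set of functions $f\colon W\to\Ftwo$ that vanish on layer $0$. For $f\in\Phi$, define $\cA_f$ by giving every $S$-arc and every $E$-arc from $x$ to $y$ the label $f(x)+f(y)$, and every $P$-arc leaving layer $t$ the label $t\bmod2$. For $j\in\{1,\dots,k\}$, obtain $\cB_{f,j}$ from $\cA_f$ by adding $\eta(vw)$ to the label of the $E$-arc from $(v,t)$ to $(w,t)$, for all edges $vw$ and all $t\ge j$.

\begin{lemma}\label{lem:yesno}
Let $f\in\Phi$ and $j\in\{1,\dots,k\}$.
\begin{enumerate}
\item $\cA_f\models\phi_\oplus$.
\item For every $h\colon W\to\Ftwo$, more than $N/2$ of the $E$-arcs of $\cB_{f,j}$ disagree with $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The axiom $\phi_{\mathrm{function}}$ is clear. The fixed points of $s$ form layer $0$, where $f$ vanishes, so $\phi_{\mathrm{base}}$ holds. For $t\ge1$, the numbers $t$ and $t-1$ have different parity, $\lceil t/2\rceil\geq1$, and $\lceil\max\{t-2,0\}/2\rceil=\lceil t/2\rceil-1$. This gives $\phi_{\mathrm{halve}}$. Finally, if there is an $E$-arc from $x$ to $y$, then there is one from $s(x)$ to $s(y)$, and its label is $f(s(x))+f(s(y))=f(x)+f(y)+c(x)+c(y)$. This gives $\phi_{\mathrm{copy}}$.

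(2) Let $t\ge j$ and $g(v):=f(v,t)+h(v,t)$. The $E$-arc from $(v,t)$ to $(w,t)$ disagrees with $h$ exactly if $\eta(vw)\ne g(v)+g(w)$. By Lemma~\ref{lem:girth} this happens for more than $m$ arcs in layer $t$. There are at least $k+1$ such layers, and $m(k+1)>N/2$.
\end{proof}

\paragraph{Non-testability of $\cP_{\phi_\oplus}$.}
We consider algorithms that know all the arcs in advance and adaptively read their labels.

\begin{lemma}\label{lem:hidden}
No randomised algorithm that reads at most $q$ labels accepts every $\cA_f$ with probability at least $2/3$ and rejects every $\cB_{f,j}$ with probability at least $2/3$.
\end{lemma}
\begin{proof}
Choose $f\in\Phi$ and $j\in\{1,\dots,k\}$ uniformly and independently. As $2/3-1/4>1/3$, it suffices to show that every algorithm $T$ reading at most $q$ labels satisfies
\begin{equation}\label{eq:gap}
\Pr[T\text{ accepts }\cB_{f,j}]\ \ge\ \Pr[T\text{ accepts }\cA_f]-\tfrac14 .
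\end{equation}
By averaging over its coins, we may assume that $T$ is deterministic. A \emph{run} of $T$ is the sequence of arcs that it reads on some labelling, together with their labels. An input produces a given run exactly if it has these labels on these arcs. A run \emph{avoids} $j$ if it contains no $S$-arc leaving layer $j$.

Fix $j$ and a run $\rho$ that avoids $j$. The $E$-arcs of $\rho$ are copies of at most $q$ edges of $H$, and these edges form a forest. So there is $g\colon V\to\Ftwo$ with $g(v)+g(w)=\eta(vw)$ on all of them. For $f\in\Phi$ define
\[
f'(v,t):=\begin{cases}f(v,t)+g(v)&\text{if }t\ge j,\\ f(v,t)&\text{if }t<j.\end{cases}
\]
Then $\cA_{f'}$ and $\cB_{f,j}$ have the same labels on all arcs of $\rho$. For $E$-arcs this is the choice of $g$. For $S$-arcs it holds because $g(v)$ is added at both ends or at neither, as $\rho$ avoids $j$. The labels of $P$-arcs never change. Since $f\mapsto f'$ is a bijection of $\Phi$, the run $\rho$ is equally likely on $\cB_{f,j}$ and on $\cA_f$.

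Summing over the accepting runs that avoid $j$, and averaging over $j$, we get
\[
\Pr[T\text{ accepts }\cB_{f,j}]\ \ge\ \Pr[T\text{ accepts }\cA_f\text{ with a run that avoids }j].
\]
The run on $\cA_f$ does not depend on $j$, and it avoids all but at most $q$ of the $4q$ values of $j$. This proves~\eqref{eq:gap}.
\end{proof}

\begin{theorem}\label{thm:pi2}
For every $d\ge18$, the $\Pi_2$-property $\cP_{\phi_\oplus}$ is not testable on $C_d$. For $\eps=1/(2d)$, every $\eps$-tester makes $\Omega(\log n)$ queries for infinitely many input sizes $n$.
\end{theorem}
\begin{proof}
All $\cA_f$ and $\cB_{f,j}$ lie in $C_d$, and $\cA_f$ has the property. By Lemmas~\ref{lem:balanced} and~\ref{lem:yesno}(2), every model of $\phi_\oplus$ on $W$ lacks more than $N/2=\eps dN$ tuples of $\cB_{f,j}$. So $\cB_{f,j}$ is $\eps$-far from the property. List the tuples according to a fixed order of the arcs. A query can then be answered by reading the at most $18$ labels at one element. By Lemma~\ref{lem:hidden}, an $\eps$-tester makes more than $q/18=\Omega(\log N)$ queries on some input of size $N$. This holds for every $q\ge 2$.
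\end{proof}

\subsection{Extension to simple (undirected) graphs}

\begin{theorem}\label{thm:graphs}
For every $d\ge3$ there is a $\Pi_2$-property of simple graphs of maximum degree at most $d$ that is not testable. For some $\eps>0$, every $\eps$-tester makes $\Omega(\log n)$ queries for infinitely many input sizes $n$.
\end{theorem}

Number the symbols of $\sigma$ from $1$ to $6$, and say that an arc in the $i$-th relation has \emph{colour}~$i$.

\paragraph{Construction of the graphs.}
Let $\cA$ be one of the structures $\cA_f$ or $\cB_{f,j}$. The graph $\enc(\cA)$ has a separate cycle $Z_x$ of length $18$ for each element $x$. For each arc from $x$ to $y$, of colour $i$, it has an \emph{arc path} $v_0v_1\dots v_{18}$ with $v_0\in Z_x$, $v_{18}\in Z_y$ and new inner vertices, and a new leaf attached to $v_i$. Different arc ends use different cycle vertices, chosen independently of the labels. The graph is simple and has maximum degree $3$. There are at most $9N$ arcs, so its number of vertices is $n\le18N+18\cdot9N=180N$.

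Conversely, every simple graph $G$ determines a $\sigma$-structure $\dec(G)$. Its elements are the cycles of length $18$ in $G$. It has an arc of colour $i\in\{1,\dots,6\}$ from $Z$ to $Z'$ if $G$ contains a path $v_0v_1\dots v_{18}$ with $v_0\in Z$ and $v_{18}\in Z'$, where $v_i$ has degree $3$ and the other inner vertices have degree $2$. Counting the empty structure as a model, we define
\[
\cQ:=\{G\in C_d\mid\dec(G)\models\phi_\oplus\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The sentence $\phi_\oplus$ imposes on each element a condition that depends only on the directed walks of length at most $3$ starting there. For an element $Z$ of $\dec(G)$, these walks are determined by the $100$-ball in $G$ around any vertex of $Z$. So $\cQ$ is defined by forbidding some types of $100$-balls, and it is in $\Pi_2$ by Lemma~\ref{lem:local}.

\begin{claim}
$\enc(\cA_f)\in\cQ$.
\end{claim}
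\begin{proof}
We show that $\dec(\enc(\cA_f))\cong\cA_f$. Any cycle other than the $Z_x$ contains a whole arc path and a further edge, so the $Z_x$ are the only cycles of length $18$. A path of length $18$ with both ends on these cycles does not fit into one of them. It therefore contains an arc path, and so it is one. If the arc has colour $i$, the inner vertex of degree $3$ is in position $i$ when the path is read forwards, and in position $18-i>6$ when it is read backwards. Thus exactly the original arcs are decoded.
\end{proof}

\begin{claim}
$\enc(\cB_{f,j})$ is $\eps$-far from $\cQ$ for $\eps:=1/(13000\,d)$.
\end{claim}
\begin{proof}
Suppose that $G\in\cQ$ arises from $\enc(\cB_{f,j})$ by modifying $\mu$ edges. Call an arc from $x$ to $y$ \emph{spoiled} if $Z_x$, $Z_y$ or its arc path contains an end of a modified edge. One vertex spoils at most $18$ arcs, so at most $36\mu$ arcs are spoiled. Every other arc appears in $\dec(G)$, from $Z_x$ to $Z_y$ and with the same colour. Take $h$ from Lemma~\ref{lem:balanced} for $\dec(G)$. Give $x\in W$ the value $h(Z_x)$ if $Z_x$ is a cycle of $G$, and $0$ otherwise. All unspoiled $E$-arcs of $\cB_{f,j}$ agree with this function. Lemma~\ref{lem:yesno}(2) gives $36\mu>N/2$, so $\mu>n/12960>\eps dn$.
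\end{proof}

All the encoded graphs have the same vertex set, and the neighbours of any vertex are determined by the label of at most one arc. With neighbours listed in a fixed order, each query can be answered by reading at most one label. By Lemma~\ref{lem:hidden} and the two claims, an $\eps$-tester for $\cQ$ makes more than $q=\Omega(\log n)$ queries on some input with $n$ vertices. This holds for every $q\geq 2$.
\end{proof}

\section{On the testability of all $\Sigma_2$-properties}\label{sec:sigma2}

In this section $C_d$ is either the class of structures of degree at most $d$ over an arbitrary signature, or the class of simple graphs of maximum degree at most $d$. In both cases it is closed under induced substructures and disjoint unions.

\begin{theorem}\label{thm:sigma2}
Every property in $\Sigma_2$ is testable on $C_d$, with one-sided error.
\end{theorem}

Fix $\phi=\exists x_1\dots\exists x_k\,\forall y_1\dots\forall y_\ell\,\chi(\bar x,\bar y)$, with $\chi$ quantifier-free and $k,\ell\ge1$. Let $\Delta\ge2$ bound the degrees of the Gaifman graphs of all members of $C_d$, and let $K:=\ell+k(\Delta+1)$. A \emph{piece} of a structure is a connected induced substructure with between $1$ and $\ell$ elements. Its \emph{type} is its isomorphism type. Let $t$ be the number of types of pieces that occur in $C_d$.

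\begin{lemma}\label{lem:plant}
Let $\mathfrak T$ be a set of types of pieces. Suppose that some model of $\phi$ in $C_d$ has an induced substructure that is the disjoint union of $K$ copies of each type in $\mathfrak T$. Then there is $\cM\in C_d$ with at most $k$ elements such that $\cM\sqcup\cC\models\phi$ whenever all pieces of $\cC$ have their type in $\mathfrak T$.
\end{lemma}
\begin{proof}
Let $\cB$ be the model, choose $\bar b$ with $\cB\models\forall\bar y\,\chi(\bar b,\bar y)$, and let $\cM$ be the substructure induced by $\bar b$. At most $k(\Delta+1)$ elements are within distance $1$ of $\bar b$, so we can choose $\ell$ copies of each type that avoid them. Together with $\bar b$, these copies induce the disjoint union $\cD$ of $\cM$ and $\ell$ copies of each type in $\mathfrak T$. Universal formulas pass to induced substructures, so $\cD\models\forall\bar y\,\chi(\bar b,\bar y)$.

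Now let $\bar c$ be an $\ell$-tuple in $\cM\sqcup\cC$. Its entries in $\cC$ induce a disjoint union of at most $\ell$ pieces of $\cC$. Hence the substructure induced by $\bar b$ and $\bar c$ is isomorphic to an induced substructure of $\cD$, by a map that fixes $\bar b$. As $\chi$ is quantifier-free, $\cM\sqcup\cC\models\chi(\bar b,\bar c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma2}]
Given $\eps$, let $\delta:=\eps/(4t)$, choose $w$ with $(1-\delta)^w\le1/(6tK)$, and let $z:=tKw$. On an input $\cA$ with $n$ elements the tester proceeds as follows.
\begin{enumerate}
\item If $n<\max\{4k/\eps,\ 6z^2\Delta^{2\ell+1}\}$, read all of $\cA$ and decide exactly.
\item Otherwise sample $z$ elements uniformly and independently, and find the substructure $\cU$ induced by the union of their $\ell$-balls.
\item Accept if and only if $\cU$ is isomorphic to an induced substructure of some model of $\phi$ in $C_d$.
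\end{enumerate}
The number of queries is bounded independently of $n$. So is the size of $\cU$, and hence Step~3 is a look-up in a finite table. Models of $\phi$ are always accepted. It remains to consider an input $\cA$ that is $\eps$-far from $\cP_\phi$ and reaches Step~2.

Call a type \emph{frequent} if at least $\delta n$ elements of $\cA$ lie in pieces of that type, and let $\mathfrak T$ be the set of frequent types. Split the sample into $tK$ blocks of $w$ elements, and assign $K$ blocks to each type. With probability at least $5/6$, every block assigned to a frequent type contains an element of a piece of that type. The probability that two of the $z$ samples are within distance $2\ell$ is at most $z^2\Delta^{2\ell+1}/n\le1/6$. A piece lies within distance $\ell-1$ of each of its elements. So, with probability at least $2/3$, the structure $\cU$ has an induced substructure that is the disjoint union of $K$ copies of each frequent type. We show that the tester rejects in this event.

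Suppose it accepts. Then Lemma~\ref{lem:plant} applies to $\mathfrak T$ and gives a structure $\cM$. Let $X$ consist of all elements of $\cA$ that lie in a piece whose type is not frequent, and add arbitrary elements if necessary to ensure $|X|\ge k$. Then $|X|\le t\delta n+k\le\eps n/2$. Every element forms a piece by itself, so some one-element type occurs at least $n/t$ times and is frequent.

Delete all tuples that meet $X$. On $X$, place a copy of $\cM$ and $|X|-|M|$ disjoint copies of this one-element type. The result lies in $C_d$ and has the form $\cM\sqcup\cC$, where all pieces of $\cC$ have frequent type. It is therefore a model of $\phi$. We have modified at most $2d|X|\le\eps dn$ tuples, which contradicts the assumption that $\cA$ is $\eps$-far from $\cP_\phi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved that testability of first-order properties in the bounded-degree model holds for all of $\Sigma_2$ (Theorem~\ref{thm:sigma2}) and fails in $\Pi_2$ (Theorems~\ref{thm:pi2} and~\ref{thm:graphs}). For the failure, it is not necessary to define a class of expanders. It is enough that first-order logic can force every chain of layers to end. Local rules then enforce the global condition of balance, while a violation of these rules in a single layer can destroy balance in most of the structure.

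\begin{thebibliography}{AKP21b}

\bibitem[AFKS00]{AFKS00}
N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy.
Efficient testing of large graphs.
\emph{Combinatorica} 20(4):451--476, 2000.

\bibitem[AH18]{AH18}
I.~Adler and F.~Harwath.
Property testing for bounded degree databases.
In \emph{STACS}, 2018.

\bibitem[AKP21a]{AKP21}
I.~Adler, N.~K\"ohler and P.~Peng.
On testability of first-order properties in bounded-degree graphs.
In \emph{SODA}, 2021. arXiv:2008.05800.

\bibitem[AKP21b]{AKP21b}
I.~Adler, N.~K\"ohler and P.~Peng.
GSF-locality is not sufficient for proximity-oblivious testing.
In \emph{CCC}, 2021. arXiv:2105.08490.

\bibitem[AKP24]{AKP24}
I.~Adler, N.~K\"ohler and P.~Peng.
On testability of first-order properties in bounded-degree graphs and connections to proximity-oblivious testing.
\emph{SIAM Journal on Computing}, 2024. arXiv:2304.03810.

\bibitem[AS26]{AS26}
I.~Adler and J.~Stimpson.
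Constant time testability of first-order logic with modulo counting on finitary graphs.
arXiv:2605.10841, 2026.

\bibitem[DK17]{DK17}
A.~Dawar and E.~Kopczy\'nski.
Bounded degree and planar spectra.
\emph{Logical Methods in Computer Science} 13(4:6), 2017. arXiv:1609.01789.

\bibitem[ES63]{ES63}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12:251--257, 1963.

\bibitem[GGR98]{GGR98}
O.~Goldreich, S.~Goldwasser and D.~Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM} 45(4):653--750, 1998.

\bibitem[Gol24a]{Gol24a}
O.~Goldreich.
On locally-characterized expander graphs (a survey).
ECCC TR24-013, 2024.

\bibitem[Gol24b]{Gol24b}
O.~Goldreich.
On the query complexity of testing local graph properties in the bounded-degree graph model.
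ECCC TR24-047, 2024.

\bibitem[GR02]{GR02}
O.~Goldreich and D.~Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica} 32(2):302--343, 2002.

\bibitem[GR11]{GR11}
O.~Goldreich and D.~Ron.
On proximity-oblivious testing.
\emph{SIAM Journal on Computing} 40(2):534--566, 2011.

\bibitem[Har53]{Har53}
F.~Harary.
On the notion of balance of a signed graph.
\emph{Michigan Mathematical Journal} 2(2):143--146, 1953.

\bibitem[Lov12]{Lov12}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan and A.~Wigderson.
Entropy waves, the zig-zag graph product, and new constant-degree expanders.
\emph{Annals of Mathematics} 155(1):157--187, 2002.

\end{thebibliography}

\end{document}
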